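\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\bf LOCALIZED AND CRITICAL ENERGIES OF THE\\
LANDAU HAMILTONIAN WITH DELTA IMPURITIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the Landau Hamiltonian perturbed by point interactions of random strength on the square lattice. Each Landau level is an eigenvalue if and only if there is more than one flux quantum per impurity. Above this threshold, strong dynamical localization holds around the level unless the flux belongs to an explicit set of rational numbers, and at some of these it fails. For a large field $B$ we prove dynamical localization throughout the lowest $cB^2/\ln^4B$ bands. Complete localization of a band does not extend down to the threshold. For strengths uniform in $[-a,a]$ we determine, up to a bounded error as $a\to\infty$, the field beyond which the lowest $N$ bands are completely localized.
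\end{abstract}

\section{Introduction}

An electron in the plane, subject to a uniform magnetic field $B$ and to point impurities on the square lattice, has the formal Hamiltonian
\[
H=H_0+\sum_n\omega_n\,\delta(z-n).
\]
Here $H_0$ is the Landau Hamiltonian and the $\omega_n$ are i.i.d. After a study of the single band approximation \cite{DMP1}, Dorlas, Macris and Pul\'e \cite{DMP} proved the following. For each $N$, if $B$ is large enough, the first $N$ Landau levels are infinitely degenerate eigenvalues, and the rest of the spectrum below the $N$th level is pure point with exponentially decaying eigenfunctions. Their estimates require $B$ to be at least of order $N\ln N$. They expected different behaviour at high energies, and asked whether there are intermediate regimes between weak and strong fields.

Let $\alpha=B/2\pi$ be the number of flux quanta per impurity. We call an energy \emph{localized} if strong dynamical localization holds in an interval around it, and \emph{critical} otherwise. Our results are as follows.

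First, we find the exact threshold for degeneracy. Every Landau level is an eigenvalue when $\alpha>1$, and none is when $\alpha\le1$. Secondly, for $\alpha\ge1$ we give a necessary and sufficient condition, independent of the distribution, for a Landau level to be localized. It holds for all levels at once when $\alpha>1$ is irrational. It fails, for example, for every odd level when $\alpha=2$. Thirdly, we prove that the first $N$ bands are entirely localized as soon as $B\ge C\sqrt N\ln^2N$ for large $N$.

It is then natural to conjecture that the bands are entirely localized for all non-exceptional $\alpha>1$. We show that this is false. For strengths uniform in $[-a,a]$, the field beyond which the first $N$ bands are entirely localized is
\[
B=4\ln a+4\lambda_N\ln\ln a+O(1),\qquad a\to\infty,
\]
where $\lambda_N\in(N-1,N)$ is explicit. Just below this field, a degenerate and localized Landau level coexists with a critical energy in the adjacent band. This is an intermediate regime of the kind asked about in \cite{DMP}. The formula also gives examples in which the first $N$ bands are localized and the next one is not.

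The periodic model is treated in \cite{Ge}. The threshold $\alpha=1$ is suggested by counting dimensions and is familiar in the physics literature \cite{BGI,IGB}. Pul\'e and Scrowston \cite{PS} allowed random positions, for a single band and a large field. Dynamical localization for random point interactions without a field is known at negative energies \cite{HKK}. For non-singular random potentials, Germinet, Klein and Schenker \cite{GKS} proved dynamical delocalization in every isolated Landau band; see \cite{BH} for lattice models. Our condition at a Landau level is equivalent to a frame property of Hermite functions. This has recently been studied by Faulhuber and Petersen \cite{FP} and by Lemvig \cite{Le}, and the description of the exceptional fluxes is theirs.

As in \cite{DMP}, we reduce the problem to a random matrix on the lattice and apply the method of Aizenman and Molchanov \cite{AM}. The main new step is to expand either in $1/\omega_n$ or in $\omega_n$, according to the energy. In the second expansion the hopping terms vanish at a Landau level, so no strong field is needed there. The high bands require Green's function bounds which are uniform in the energy. Critical energies are detected with the index of \cite{ASS,BES}.

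We do not determine the spectral type at critical energies. Nor do we decide whether, for a fixed distribution and a large field, there are critical energies beyond the first $cB^2/\ln^4B$ bands.

Section 2 defines the model and ends with the main theorem. Section 3 treats the eigenspaces at the Landau levels. A criterion for localization is proved in Section 4 and applied in Section 5. Section 6 deals with critical energies, and the Appendix contains the uniform bounds.

\section{Definition of the Hamiltonian}

Let $\omega_n$, $n\in\ZZ[i]$, be i.i.d. real random variables with
\begin{equation}\label{hyp}
\PP(\omega_n\in dx)\le\frac{Da}{a^2+x^2}\,dx
\end{equation}
for some $a>0$ and $D\ge1$. The uniform distribution on $[-a,a]$ satisfies this with $D=1$. Any bounded density of compact support satisfies it for some $D$, so the distributions of \cite{DMP} are included. Put $u_n=2\pi/\omega_n$ and $v_n=1/u_n$. Their densities are bounded by $Da/2\pi$ and $2\pi D/a$ respectively. We write $u$ and $v$ for the corresponding diagonal operators on $\ell^2=\ell^2(\ZZ[i])$, whose standard basis is $\{\delta_n\}$.

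We use the normalization of \cite{DMP}. Let $\kappa=B/4$, so that $\alpha=2\kappa/\pi$, and on $L^2(\CC)$ let
\[
H_0=\frac1{8\kappa}(-i\nabla-A)^2-\frac12,\qquad A(z)=2\kappa(-\im z,\operatorname{Re}z).
\]
Its spectrum is $\NN_0$. The eigenspace $\mathcal H_m$ of the level $m$ consists of the functions $e^{-\kappa|z|^2}(\partial-2\kappa\bar z)^mF$, with $F$ entire and $Fe^{-\kappa|z|^2}\in L^2$. Put $z\wedge z'=\im(\bar zz')$ and $\rho=2\kappa|z-z'|^2$. The projection $P_m$ onto $\mathcal H_m$ and the resolvent $G_0^\lambda=(H_0-\lambda)^{-1}$ have kernels
\[
P_m(z,z')=\alpha e^{-2i\kappa z\wedge z'}e^{-\rho/2}L_m(\rho),\qquad
G_0^\lambda(z,z')=\alpha e^{-2i\kappa z\wedge z'}g_\lambda(\rho).
\]
Here $L_m$ is the Laguerre polynomial, $g_\lambda(\rho)=\Gamma(-\lambda)e^{-\rho/2}U(-\lambda,1,\rho)$, and $U$ is Kummer's function of the second kind. The function $U(-\lambda,1,\rho)$ is entire in $\lambda$. Locally uniformly in $\lambda$ \cite[Chap.~13]{AS},
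\begin{equation}\label{asy}
U(-\lambda,1,\rho)=\rho^\lambda(1+O(1/\rho))\quad(\rho\to\infty),\qquad
U(-\lambda,1,\rho)=O(|\ln\rho|)\quad(\rho\to0).
\end{equation}

Let $Tf=(\alpha^{-1/2}f(n))_{n\in\ZZ[i]}$, and for $\lambda\notin\NN_0$ define the bounded operators
\[
T_m=TP_m,\qquad S_m=T_mT_m^*,\qquad\gamma_\lambda=(TG_0^{\bar\lambda})^* .
\]
Thus $S_m(n,n')=\alpha^{-1}P_m(n,n')$ has unit diagonal, and $\gamma_\lambda\delta_n=\alpha^{-1/2}G_0^\lambda(\cdot,n)$. With $\psi=\Gamma'/\Gamma$, define $K^\lambda$ on $\ell^2$ by
\[
K^\lambda(n,n)=\psi(-\lambda),\qquad K^\lambda(n,n')=-\alpha^{-1}G_0^\lambda(n,n')\quad(n\ne n').
\]
As $\lambda\to m$ we have $(\lambda-m)K^\lambda\to S_m$ and $(m-\lambda)\gamma_\lambda\to T_m^*$. The resolvent identity gives \cite[Section 2]{DMP}
\begin{equation}\label{imK}
\im K^\lambda=-(\im\lambda)\,\gamma_\lambda^*\gamma_\lambda,\qquad
\|\gamma_\lambda\delta_n\|^2=\sum_{m\ge0}|m-\lambda|^{-2}.
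\end{equation}

The magnetic translations $(U_nf)(z)=e^{2i\kappa z\wedge n}f(z+n)$, $n\in\ZZ[i]$, act on $L^2(\CC)$ and on $\ell^2$. All the operators just defined intertwine them. Magnetic translates of a bump function give a bounded right inverse of $T:D(H_0)\to\ell^2$. Hence $\gamma_\lambda$ is bounded below, locally uniformly in $\lambda$. By (\ref{imK}), for non-real $\lambda$ the operator
\[
Y^\lambda=(K^\lambda-u)^{-1}
\]
exists and has a bound independent of $u$. The Hamiltonian is the self-adjoint operator $H$ with resolvent
\begin{equation}\label{krein}
G^\lambda=G_0^\lambda+\gamma_\lambda Y^\lambda\gamma_{\bar\lambda}^* .
\end{equation}
This is the operator of \cite{DMP}; see also \cite{Ge,Po}. It is covariant under the $U_n$, and the corresponding shifts of $\omega$ are ergodic.

Let $\chi_x$ be the indicator of the unit square centred at $x\in\ZZ[i]$. By (\ref{asy}) and (\ref{krein}), $\chi_xG^i$ is Hilbert--Schmidt with a non-random bound. The same is therefore true of $\chi_x\one_I(H)$ for every bounded set $I$.

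\head{Definition} {\sl An energy $E\in\RR$ is localized with rate $\mu>0$ if there are an open interval $I\ni E$ and $C<\infty$ such that
\begin{equation}\label{loc}
\EE\sup_{|f|\le\one_I}\|\chi_xf(H)\chi_y\|\le Ce^{-\mu|x-y|}\qquad(x,y\in\ZZ[i]),
\end{equation}
the supremum being over Borel functions. It is critical if it is not localized with any rate.}
\medskip

The choice $f(\lambda)=e^{-it\lambda}\one_I(\lambda)$ gives strong dynamical localization. By Lemma 4.3 below, the spectrum in the set of localized energies is almost surely pure point, and the eigenfunctions with eigenvalues outside $\NN_0$ decay exponentially.

For $N\ge1$ let $\lambda_N$ be the unique zero of $\lambda\mapsto\psi(-\lambda)$ in $(N-1,N)$, and put
\[
t_N=\kappa^{\lambda_N}e^{-\kappa}.
\]
We write $E_+=\max(E,0)$. In the main theorem, which follows, (a) is proved in Section 3, (b), (c) and the first half of (d) in Section 5, and the rest in Section 6.

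\head{Theorem 2.1} {\sl Assume (\ref{hyp}) and let $m\in\NN_0$.

\noindent(a) With probability one, $\ker(H-m)=\{f\in\mathcal H_m:Tf=0\}$. This space is $\{0\}$ if $\alpha\le1$. If $\alpha>1$ it is infinite dimensional, and its projection has trace $\alpha-1$ per unit area.

\noindent(b) Let $\alpha\ge1$. The level $m$ is localized if and only if $S_m$ has a bounded inverse. In particular, it is localized if $\alpha>1$ is irrational, or if $\alpha=p/q$ in lowest terms with $p-q>m$. It is critical if $\alpha=1$, or if $m$ is odd and $\alpha=1+1/q$ with $q\in\NN$.

\noindent(c) There are $c,C>0$, depending only on $D$, such that for $\kappa\ge C(1+a)^8$ every energy
\[
E\le\frac{c\,\kappa^2}{(1+a)^2\ln^4\kappa}
\]
is localized with rate $\frac15(1+E_+/\kappa)^{-1/2}$. Moreover, given $N$, $a$ and $\vartheta<\frac12$, every $E\le N$ is localized with rate $\vartheta\kappa$ when $\kappa$ is large enough.

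\noindent(d) Let $N\ge1$. There is $C=C(N,D)$ such that every $E\le N$ is localized if $\kappa\ge C$ and $at_N\le1/C$. Conversely, let $\theta\in(0,1)$, $\theta\ne\frac12$. There is $C'=C'(N,D,\theta)$ such that $(N-1,N)$ contains a critical energy if $\alpha\in\theta+\NN$, $\kappa\ge C'$ and $at_N\ge C'$.

\noindent(e) Let $\alpha\le1$. If $a\le a_0(m,\kappa,D)$, then $[m-\frac12,m+\frac12]$ contains a critical energy.}
\medskip

Parts (a) and (c) contain statements (b)--(d) of \cite[Theorem 2.2]{DMP}, where the eigenfunctions are shown to decay with rate $\kappa/4$. For the distributions considered there, the spectrum contains a band around each Landau level \cite[Lemma 3.2]{DMP}, so part (b) is not a statement about gaps.

\head{Corollary 2.2} {\sl Let the $\omega_n$ be uniform on $[-a,a]$ and let $N\ge1$. Let $\kappa_*(N,a)$ be the infimum of those $\kappa_0$ for which all $E\le N$ are localized whenever $\kappa>\kappa_0$. Then
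\[
\kappa_*(N,a)=\ln a+\lambda_N\ln\ln a+O(1)\qquad(a\to\infty).
\]
There are also arbitrarily large $\kappa$ for which, with a suitable $a$, all $E\le N$ are localized and $(N,N+1)$ contains a critical energy.}

\head{Proof:} The function $t_N$ decreases for $\kappa>\lambda_N$. If $\kappa=\ln a+\lambda_N\ln\ln a+x$ with $x$ bounded, then $at_N=e^{-x}(1+o(1))$. Every $\kappa$-interval of length $\pi/2$ contains a point with $\alpha\in\frac13+\ZZ$, so (d) gives the formula. For the last claim take $\alpha\in\frac13+\NN$ large. Since $t_{N+1}/t_N\to\infty$, we can choose $a$ so that $at_N$ is small and $at_{N+1}$ is large. \qed

\section{The Landau Levels}

Fix a non-real $z$. By (\ref{krein}), $D(H)$ consists of the functions
\begin{equation}\label{dom}
f=f_0+\gamma_z\xi,\qquad f_0\in D(H_0),\quad\xi\in D(u),\quad Tf_0=(K^z-u)\xi,
\end{equation}
and $(H-z)f=(H_0-z)f_0$. We call $\xi$ the charge of $f$. It does not depend on $z$, because $H_0f=Hf+\alpha^{-1/2}\sum_n\xi_n\delta(\cdot-n)$ in the sense of distributions. We first use a rank one argument, in the spirit of \cite{Si}.

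\head{Lemma 3.1} {\sl For each fixed $E\in\RR$, with probability one,
\[
\ker(H-E)=\{f\in\ker(H_0-E):Tf=0\}.
\]
With probability one, all eigenvalues of $H$ outside $\NN_0$ are simple.}

\head{Proof:} Let $u$ and $u'$ differ only at $n$. Let $f$ and $f'$ be eigenfunctions of the corresponding Hamiltonians, with the same eigenvalue $E$ and with charges $\xi$ and $\xi'$. By (\ref{dom}), $\xi=(E-z)Y^z\gamma_{\bar z}^*f$ for every non-real $z$, and similarly for $\xi'$. Since $Y'^z-Y^z=Y^z(u'-u)Y'^z$,
\[
0=\langle f,(G'^z-G^z)f'\rangle=(u_n'-u_n)\,\bar\xi_n\xi_n'\,(E-z)^{-2}.
\]
So, given $E$ and the other couplings, at most one value of $u_n$ admits an eigenfunction with $\xi_n\ne0$. For fixed $E$ it follows that almost surely every eigenfunction has zero charge. By (\ref{dom}) this is the first claim.

Now let $E\notin\NN_0$ be a multiple eigenvalue. Some eigenfunction has $\xi_n\ne0$ for some $n$, and another has $\xi_n=0$. The latter remains an eigenfunction when $u_n$ is replaced by $0$. Thus $E$ lies in a countable set determined by the other couplings, and by the first paragraph so does $u_n$. This has probability zero. (These events are projections of Borel sets, so they are measurable for the completion of $\PP$.) \qed

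The matrix $S_m$ is the Gram matrix of the Gabor system of the $m$th Hermite function on the lattice $\alpha^{1/2}\ZZ^2$. By the duality theorem of Ron and Shen \cite{RS}, it is invertible if and only if the system on $\alpha^{-1/2}\ZZ^2$ is a frame. Part (iii) of the next lemma is therefore equivalent to results of \cite{FP} ($m=1$) and \cite{Le} (all $m$), and (i) follows from \cite{Le} and \cite{GHR}. We also need (ii) at the exceptional fluxes, so we prove all three by the Wronskian method of \cite{FP,Le}.

\head{Lemma 3.2} {\sl (i) If $\alpha<1$, then $T$ is injective on $\mathcal H_m$.

\noindent(ii) If $\alpha\ge1$, then $T_m^*$ is injective on $\ell^2$.

\noindent(iii) If $\alpha>1$ and $S_m$ has no bounded inverse, then $\alpha=p/q$ in lowest terms with $p-q\le m$.}

\head{Proof:} We use three facts.
\begin{itemize}
\item A non-zero subspace of $L^2$ or $\ell^2$ which is invariant under the $U_n$ is infinite dimensional, since $U_n\to0$ weakly as $|n|\to\infty$.
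\item Let $W\not\equiv0$ be the Wronskian of a $k$-dimensional space of meromorphic functions. If its non-zero elements have the orders $o_1<\dots<o_k$ at a point, then $W$ has order $\sum_j(o_j-j+1)$ there.
\item Suppose that $W$ is holomorphic off $\ZZ[i]$ and has order at least $o$ at each lattice point. Suppose also that $\ln|W|\le br^2+O(\ln r)$ on a sequence of circles $|z|=r\to\infty$. Then $o\pi/2\le b$, by Jensen's formula.
\end{itemize}

(i) Take $k$ independent elements of $\mathcal H_m$ which vanish on the lattice. The associated entire functions $F$ are $O(e^{\kappa|z|^2})$. By Cauchy's estimates on discs of radius $1/r$, we can take $b=k\kappa$. At a lattice point $n$, the condition $(\partial-2\kappa\bar n)^mF(n)=0$ excludes a zero of order exactly $m$. So we can take $o=k-m$, and obtain $k(1-\alpha)\le m$. The space of such elements is thus finite dimensional, and hence zero.

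(ii) Let $\alpha>1$, and let $\mathcal N$ be the space of polynomially bounded sequences $\xi$ with $\sum_n\xi_nP_m(\cdot,n)=0$. Multiplying this equation by $e^{\kappa|z|^2}$ and applying $\bar\partial^m$ gives
\begin{equation}\label{null}
\sum_n\xi_n(z-n)^me^{2\kappa z\bar n-\kappa|n|^2}=0.
\end{equation}
With $\rho_n=2\kappa|z-n|^2$ and $e_m(\rho)=\sum_{j\le m}\rho^j/j!$, put
\[
\Phi_\xi(z)=\sum_n\bar\xi_n\,e^{-\kappa|n|^2-2\kappa\bar n(z-n)}\,\frac{e^{-\rho_n}e_m(\rho_n)}{(z-n)^{m+1}} .
\]
We have $(e^{-\rho}e_m)'=-e^{-\rho}\rho^m/m!$. Hence, off the lattice, $\bar\partial\Phi_\xi$ is a constant times $e^{-2\kappa|z|^2}$ times the complex conjugate of (\ref{null}). So $\Phi_\xi$ is meromorphic. It has a pole of order $m+1$ at $n$ if $\xi_n\ne0$, and is regular at $n$ otherwise.

The exponentials in the $n$th term have total modulus $e^{-\kappa|z|^2-\kappa|z-n|^2}$. The circles $r^2\in\NN+\frac12$ are at distance at least $c/r$ from the lattice. For $k$ independent elements of $\mathcal N$, Cauchy's estimates near these circles therefore give $b=-k\kappa$. At each lattice point $o_1\ge-m-1$ and $o_j\ge j-2$ for $j\ge2$, so we can take $o=-m-k$. We conclude that
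\begin{equation}\label{dim}
(\alpha-1)\dim\mathcal N\le m.
\end{equation}
In particular $\mathcal N\cap\ell^2=\{0\}$.

If $\alpha=1$, conjugation by $(-1)^{n_1n_2}$, where $n=n_1+in_2$, turns $S_m$ into a convolution. Its symbol is real analytic and has mean one, so $S_m$ is injective.

(iii) For each $\epsilon>0$ there is a unit vector $\xi$ with $\|T_m^*\xi\|\le\epsilon$. The numbers
\[
N_x=\sum_y(1+|y-x|)^{-3}\big(|\xi_y|^2+\epsilon^{-2}\|\chi_yT_m^*\xi\|^2\big)
\]
have sum at most an absolute constant $C$. Hence $N_x\le C|\xi_x|^2$ for some $x$ with $\xi_x\ne0$. Translate $x$ to the origin, normalize so that $\xi_0=1$, and let $\epsilon\to0$. A subsequence converges pointwise to a non-zero element of $\mathcal N$.

Thus $k=\dim\mathcal N$ is positive and finite. The operators $U_1$ and $U_i$ act on $\mathcal N$ and commute up to a factor $e^{\pm2\pi i\alpha}$. Taking determinants gives $k\alpha\in\ZZ$. So $\alpha=p/q$ with $q\le k$, and (\ref{dim}) gives $p-q\le m$. \qed

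\head{Proof of Theorem 2.1(a):} Lemma 3.1 identifies the eigenspace, and Lemma 3.2(i) settles the case $\alpha<1$. For $\alpha\ge1$ let $T_m=V|T_m|$ be the polar decomposition. Then $V$ intertwines the $U_n$, and $VV^*=1$ by Lemma 3.2(ii). Hence
\[
\tr\chi_0V^*V\chi_0=\sum_n\|\chi_0V^*\delta_n\|^2=\sum_n\|\chi_nV^*\delta_0\|^2=1.
\]
The eigenprojection $P_m-V^*V$ therefore has trace $\alpha-1$ in each cell. It is zero for $\alpha=1$ and has infinite rank for $\alpha>1$. \qed

\section{A Criterion for Localization}

For a matrix $X$ on $\ZZ[i]$, let $X_\circ$ be its off-diagonal part. For $0<s<1$ and $\mu>0$ put
\[
[X]_{s,\mu}=\sup_n\sum_{n'}|X(n,n')|^se^{\mu|n-n'|}.
\]
This quantity is subadditive and submultiplicative. If $X$ commutes with the $U_n$, then $\|X\|^s\le[X]_{s,\mu}$. By (\ref{asy}), $K^\lambda$ is continuous in $\lambda\notin\NN_0$ with respect to $[\,\cdot\,]_{s,\mu}$, and $(\lambda-m)K^\lambda$ is continuous at $m$.

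The first bound below is the large disorder estimate of \cite{AM}, in the form given in \cite{Sc}. The second is a variant of an estimate of Graf \cite{Gr}.

\head{Lemma 4.1} {\sl Let $X$ be bounded on $\ell^2$, with $\im X\ge\delta$ or $\im X\le-\delta$ for some $\delta>0$. Let $V$ be diagonal, with i.i.d. real entries whose density is at most $r$. Put $C_s=(2r)^s/(1-s)$ and $Y=(X-V)^{-1}$. If $C_s[X_\circ]_{s,\mu}\le\frac12$, then for every $n$
\[
\sum_{n'}e^{\mu|n-n'|}\,\EE|Y(n,n')|^s\le2C_s,\qquad
\delta\sum_{n'}e^{\mu|n-n'|}\,\EE|Y(n,n')|^2\le2\pi r.
\]}

\noindent{\bf Proof:} For finite $\Lambda$ let $Y_\Lambda$ be the inverse of the restriction of $X-V$ to $\Lambda$. These inverses are bounded by $1/\delta$ and converge strongly to $Y$. By Fatou's lemma it suffices to treat $Y_\Lambda$, and we use induction on $|\Lambda|$.

The Schur complement formula gives $Y_\Lambda(n,n')=Z(n')/(\zeta-V_n)$, where $\zeta\in\CC$ and $Z$ do not depend on $V_n$, and
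\[
Z(n)=1,\qquad Z(n')=-\sum_{k\in\Lambda\setminus\{n\}}X(n,k)Y_{\Lambda\setminus\{n\}}(k,n')\quad(n'\ne n).
\]
By the induction hypothesis,
\begin{equation}\label{Z}
\sum_{n'}e^{\mu|n-n'|}\,\EE|Z(n')|^s\le1+2C_s[X_\circ]_{s,\mu}\le2.
\end{equation}
Let $\EE_n$ be the average over $V_n$. Since $\EE_n|\zeta-V_n|^{-s}\le C_s$, the first bound follows.

Next, $\delta\sum_{n'}|Y_\Lambda(n,n')|^2\le|\im Y_\Lambda(n,n)|$, which says that $\delta\sum_{n'}|Z(n')|^2\le|\im\zeta|$. In particular $\delta\le|\im\zeta|$. Hence
\[
\delta\,\EE_n|Y_\Lambda(n,n')|^2\le\pi r\,\frac{\delta|Z(n')|^2}{|\im\zeta|}\le\pi r\min(1,|Z(n')|^2)\le\pi r|Z(n')|^s.
\]
The second bound now follows from (\ref{Z}). \qed

We shall apply the lemma either to $u$ or to $v=u^{-1}$. For non-real $\lambda$ put $Q^\lambda=(K^\lambda)^{-1}$. Then $\im Q^\lambda=(\im\lambda)(\gamma_\lambda Q^\lambda)^*\gamma_\lambda Q^\lambda$, so $Q^\lambda-v$ is invertible, and
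\begin{equation}\label{swap}
Y^\lambda=Q^\lambda-Q^\lambda(Q^\lambda-v)^{-1}Q^\lambda .
\end{equation}
To check this, let $\xi'=(v-Q^\lambda)^{-1}Q^\lambda\xi$. The right-hand side maps $\xi$ to $Q^\lambda\xi+Q^\lambda\xi'=v\xi'$, and $K^\lambda-u$ maps this back to $\xi$. Inverting the potential in this way is also the idea behind the weak disorder bounds of \cite{Ai}.

\head{Proposition 4.2} {\sl Let $0<s<1$, $\mu>0$ and $c_0=1/(64\pi D)$. An energy $E$ is localized with every rate less than $\mu/2$ if one of the following holds:

\noindent(A) $E\notin\NN_0$ and $[K_\circ^E]_{s,\mu}\le c_0(1-s)\big(a^{-1}+|\psi(-E)|\big)^s$;

\noindent(B) $E=m\in\NN_0$, $S_m$ is invertible and $[S_m^{-1}]_{s,\mu}<\infty$.

\noindent Condition (B) holds if $[(S_m)_\circ]_{s,\mu}<1$.}

\head{Proof:} The last sentence follows from the Neumann series. We drop the subscripts $s,\mu$ and write $\lambda=E'+i\eta$. We claim that for $\lambda$ near $E$, with $\eta>0$,
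\begin{equation}\label{form}
G^\lambda=G_1^\lambda\pm F_\lambda(X^\lambda-V)^{-1}F_{\bar\lambda}^*,
\end{equation}
where $X^\lambda$ and $V$ satisfy the hypotheses of Lemma 4.1 with $\delta=c\eta$, and $G_1^\lambda$ and $F_\lambda$ are non-random with
\begin{equation}\label{ker}
\|\chi_xG_1^\lambda\chi_y\|\le\frac{Ce^{-\mu|x-y|}}{|\lambda-E|},\qquad
\sum_xe^{\mu|x-n|}\big(\|\chi_xF_\lambda\delta_n\|+\|\chi_xF_{\bar\lambda}\delta_n\|\big)\le C.
\end{equation}
Under (A), put $d=\psi(-E)$ and $h=[K_\circ^E]$. There are three cases.

\emph{Case 1: (A) holds and $|d|\le1/a$.} Use (\ref{krein}) as it stands, with $V=u$ and $X^\lambda=K^\lambda$. Then $C_s\le(Da/\pi)^s/(1-s)$ and $h\le2c_0(1-s)a^{-s}$, so $C_sh\le\frac14$. The claim follows from continuity in $\lambda$, (\ref{asy}) and (\ref{imK}).

In the other two cases we insert (\ref{swap}) into (\ref{krein}). This gives (\ref{form}) with
\[
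V=v,\qquad X^\lambda=Q^\lambda,\qquad F_\lambda=\gamma_\lambda Q^\lambda,\qquad G_1^\lambda=G_0^\lambda+F_\lambda\gamma_{\bar\lambda}^*.
\]
Here $\im X^\lambda=\eta F_\lambda^*F_\lambda$ and $C_s\le(4\pi D/a)^s/(1-s)$.

\emph{Case 2: (A) holds and $|d|>1/a$.} Now $h\le2c_0(1-s)|d|^s\le|d|^s/2$. The series $Q^E=\sum_{j\ge0}d^{-j-1}(-K^E_\circ)^j$ converges, and
\[
[Q^E_\circ]\le2h|d|^{-2s}\le4c_0(1-s)a^s.
\]
Thus $C_s[Q_\circ^E]\le\frac14$. By the Neumann series, $Q^\lambda$ is continuous at $E$ with respect to $[\,\cdot\,]$. Also $F_\lambda$ is bounded below near $E$, and the claim follows.

\emph{Case 3: (B) holds.} Since $(\lambda-m)K^\lambda\to S_m$, the Neumann series gives
\[
[(\lambda-m)^{-1}Q^\lambda-S_m^{-1}]\to0\qquad(\lambda\to m).
\]
In particular $[Q^\lambda]\to0$, so the smallness condition of Lemma 4.1 holds near $m$. Moreover $F_\lambda\to-T_m^*S_m^{-1}$, which is bounded below. The bounds (\ref{ker}) hold because $G_0^\lambda$ and $\gamma_\lambda$ have only simple poles at $m$. This proves the claim.

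Lemma 4.1, (\ref{ker}) and Minkowski's inequality give
\[
\EE\|\chi_xG^\lambda\chi_y\|^2\le C\big(\eta^{-1}+|\lambda-E|^{-2}\big)e^{-\mu|x-y|}.
\]
So for a small open interval $I\ni E$ and all small $\eta$,
\begin{equation}\label{second}
\eta\int_I\EE\|\chi_xG^{E'+i\eta}\chi_y\|^2\,dE'\le Ce^{-\mu|x-y|}.
\end{equation}
The supremum in (\ref{loc}) may be restricted to continuous $f$ with compact support in $I$. For these,
\[
f(H)=\lim_{\eta\downarrow0}\frac\eta\pi\int f(E')\,G^{E'+i\eta}(G^{E'+i\eta})^*\,dE' .
\]
The supremum is therefore at most
\[
\liminf_{\eta\downarrow0}\frac\eta\pi\int_I\sum_{x'}\|\chi_xG^{E'+i\eta}\chi_{x'}\|\,\|\chi_yG^{E'+i\eta}\chi_{x'}\|\,dE'.
\]
By Fatou's lemma, the Schwarz inequality and (\ref{second}), its expectation is at most $C\sum_{x'}e^{-\mu(|x-x'|+|y-x'|)/2}$. This proves (\ref{loc}) with any rate less than $\mu/2$. \qed

\head{Lemma 4.3} {\sl Suppose that (\ref{loc}) holds and let $\mu'<\mu$. With probability one the spectrum in $I$ is pure point, and every eigenfunction $\phi$ with eigenvalue in $I\setminus\NN_0$ satisfies $\|\chi_x\phi\|=O(e^{-\mu'|x|})$.}

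\head{Proof:} Multiply (\ref{loc}) by $e^{\mu'|x-y|}(1+|y|)^{-3}$ and sum over $x$ and $y$. It follows that almost surely
\[
\sup_{|f|\le\one_I}\|\chi_xf(H)\chi_y\|\le C_\omega(1+|y|)^3e^{-\mu'|x-y|}.
\]
The choice $f=e^{-it\lambda}\one_I$ and the RAGE theorem exclude continuous spectrum. If $f$ is the indicator of an eigenvalue outside $\NN_0$, then $f(H)=|\phi\rangle\langle\phi|$ by Lemma 3.1. Now fix $y$ with $\chi_y\phi\ne0$. \qed

\section{Localized Energies}

\head{Proof of Theorem 2.1(b):} Suppose that $S_m$ is invertible. Its entries have Gaussian decay, so those of $S_m^{-1}$ decay exponentially, by the Combes--Thomas estimate. Thus (B) holds for $s=\frac12$ and small $\mu$.

Suppose that $S_m$ is not invertible. By Lemma 3.2(ii), $T_m^*$ is injective, and so its range is not closed. Hence there are non-random unit vectors $f_j\in\mathcal H_m$, orthogonal to $\ker T_m$, with $Tf_j\to0$. By (\ref{krein}),
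\[
\big(G^i-(m-i)^{-1}\big)f_j=(m-i)^{-1}\gamma_iY^iTf_j\to0
\]
uniformly in $\omega$. By part (a), $f_j$ is almost surely orthogonal to $\ker(H-m)$. Let $\Pi_\epsilon$ be the spectral projection of $H$ for the set $0<|\lambda-m|<\epsilon$. Then $\EE\langle f_j,\Pi_\epsilon f_j\rangle\to1$ for every $\epsilon>0$.

On the other hand, Schur's test and covariance give
\[
\EE\langle f_j,\Pi_\epsilon f_j\rangle\le\sum_x\EE\|\chi_x\Pi_\epsilon\chi_0\|.
\]
Each term tends to zero with $\epsilon$, because $\Pi_\epsilon\to0$ strongly and $\Pi_1\chi_0$ is compact. If $m$ were localized, the sum would tend to zero by dominated convergence. This is a contradiction, so $m$ is critical.

The sufficient conditions for localization are Lemma 3.2(iii). For the critical cases, recall that $S_m$ is invertible if and only if the Gabor system of the $m$th Hermite function on $\alpha^{-1/2}\ZZ^2$ is a frame. A Schwartz window does not generate a frame when the lattice cell has area $1$, by the Balian--Low theorem \cite[Chap.~8]{Gro}. An odd Schwartz window does not do so when the cell has area $q/(q+1)$, by a theorem of Lyubarskii and Nes \cite{LN}. \qed

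For a fixed number of bands we need only the following bounds. For $\lambda\le N$, $\lambda\notin\NN_0$ and $\rho\ge1$,
\[
|g_\lambda(\rho)|\le C_N(1+|\psi(-\lambda)|)\,\rho^{\lambda_+}e^{-\rho/2}.
\]
For $\lambda\ge-1$ this follows from (\ref{asy}), since $\Gamma$ and $\psi$ have the same simple poles. For $\lambda<-1$ it follows from
\[
g_\lambda(\rho)=e^{-\rho/2}\int_0^\infty e^{-\rho t}t^{-\lambda-1}(1+t)^\lambda\,dt\le e^{-\rho/2}/\rho .
\]
Now sum over the lattice. For $\kappa\ge1$, $\frac12\le s<1$, $\mu\le s\kappa$ and $m\le N$ we obtain
\begin{equation}\label{low}
[K^\lambda_\circ]_{s,\mu}\le C_Ne^{\mu}\big((1+|\psi(-\lambda)|)\kappa^{\lambda_+}e^{-\kappa}\big)^s,\qquad
[(S_m)_\circ]_{s,\mu}\le C_N\kappa^Ne^{\mu-s\kappa}.
\end{equation}

\head{Proof of Theorem 2.1(c):} For the second statement, take $s\in(\max(2\vartheta,\frac12),1)$ and $\mu=s'\kappa$ with $2\vartheta<s'<s$. For large $\kappa$, (\ref{low}) gives (A) or (B) at every $E\le N$.

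For the first statement, put
\[
s=1-\frac1{\ln\kappa},\quad R=1+\Big(\frac{2E_++1}\kappa\Big)^{1/2},\quad
\sigma=\frac{\sqrt{E_+}}\kappa+\kappa^{-1/7},\quad w=1+\frac1{\operatorname{dist}(E,\NN_0)}.
\]
By the choice of $c$ and $C$ in the theorem, we can make $(1+a)\sigma\ln^2\kappa$ as small as we wish, and we can assume $E\le\kappa^2$. For $E\notin\NN_0$, Proposition 7.2 in the Appendix gives
\begin{equation}\label{high}
[K^E_\circ]_{s,1/R}\le C\sigma w^s.
\end{equation}
For $E\le-\frac12$ we have $w\le3$. For $E>-\frac12$ we use $\psi(-E)=\psi(1+E)+\pi\cot\pi E$. In both cases
\[
w\le C(|\psi(-E)|+\ln\kappa)\le C(1+a)\ln\kappa\;\big(a^{-1}+|\psi(-E)|\big).
\]
Since $1-s=1/\ln\kappa$, condition (A) holds with $\mu=1/R$.

If $m$ is in the stated range, multiply (\ref{high}) by $|E-m|^s$ and let $E\uparrow m$. This gives $[(S_m)_\circ]_{s,1/R}\le C\sigma<1$, so (B) holds. Finally, $1/(2R)>\frac15(1+E_+/\kappa)^{-1/2}$. \qed

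\head{Proof of the first half of Theorem 2.1(d):} Take $s=\frac12$ and $\mu=1$. For large $\kappa$, (\ref{low}) gives (B) for all $m\le N$. It also gives (A) at $E\le N$, $E\notin\NN_0$, provided that
\begin{equation}\label{need}
(1+|d|)\,\kappa^{E_+}e^{-\kappa}\le c\,(a^{-1}+|d|),\qquad d=\psi(-E),
\end{equation}
for a small $c=c(N,D)$.

If $E\le\lambda_N+1/\ln\kappa$, then $\kappa^{E_+}e^{-\kappa}\le e\,t_N$. So (\ref{need}) holds when $t_N$ and $at_N$ are small. On $(N-1,N)$ we have $\psi'(-E)=\sum_m(m-E)^{-2}\ge1$. Hence $|d|\ge1/\ln\kappa$ for $\lambda_N+1/\ln\kappa<E<N$. In that range (\ref{need}) holds as soon as $(1+\ln\kappa)\kappa^Ne^{-\kappa}\le c$. \qed

\section{Critical Energies}

We follow the strategy of \cite{BES,AG,GKS}. An interval of localized energies without a degenerate level carries no Hall conductance, so it suffices to exhibit a spectral projection with non-zero index.

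Let $x_*=(1+i)/2$, and let $\Theta$ be multiplication by the function which equals $\Theta(x)=(x-x_*)/|x-x_*|$ on the cell centred at $x$. Write $\|\cdot\|_p$ for the Schatten norms. If $P$ is an orthogonal projection and $\|[\Theta,P]\|_3<\infty$, then $P\Theta P$ is Fredholm on the range of $P$. We denote its index by $\Ind P$. We use the following results of \cite{ASS}.
\begin{itemize}
\item With a suitable sign convention, $\Ind P=\tr(P-\Theta P\Theta^*)^3$.
\item The index is additive for mutually orthogonal projections.
\item $\Ind P_m=\pm1$.
\end{itemize}
The last fact is proved there for the phase $z/|z|$. Its difference from $\Theta$ vanishes at infinity, and so changes $P_m\Theta P_m$ by a compact operator.

For a covariant random operator $A$ put
\[
\tn{A}=\sum_x|x|\,\big(\EE\|\chi_xA\chi_0\|_3^3\big)^{1/3}.
\]
Write $[\Theta,A]=\sum_x\sum_y(\Theta(y+x)-\Theta(y))\chi_{y+x}A\chi_y$. For fixed $x$, the cubes of the $3$-norms of the blocks add up. Since $|\Theta(y+x)-\Theta(y)|\le2|x|/|y-x_*|$, we get, as in \cite{AG},
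\begin{equation}\label{comm}
\big(\EE\|[\Theta,A]\|_3^3\big)^{1/3}\le C\tn{A}.
\end{equation}

\head{Lemma 6.1} {\sl For each $L<\infty$ there is $\epsilon>0$ with the following property. Let $P=\one_I(H)$, with $I$ a bounded interval. Let $P'$ be a non-random projection which commutes with the $U_n$. If $\tn{P'}\le L$ and $\tn{P-P'}\le\epsilon$, then $\Ind P=\Ind P'$ almost surely.}

\head{Proof:} By (\ref{comm}), $\|[\Theta,P-P']\|_3\le2C\epsilon$ with positive probability. On this event the trace formula and H\"older's inequality give
\[
|\Ind P-\Ind P'|\le3(CL+2C\epsilon)^2\,2C\epsilon<1
\]
for small $\epsilon$. A lattice translation changes $\Theta$ by a function vanishing at infinity, and $\chi_xP$ is compact. So $\Ind P$ is shift invariant, and hence almost surely constant. \qed

\head{Lemma 6.2} {\sl Suppose that every energy in $[E_1,E_2]$ is localized, and that each fixed energy in it is almost surely not an eigenvalue. Then $\Ind\one_{(E_1,E_2)}(H)=0$ almost surely.}

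\head{Proof:} Fix $E\in[E_1,E_2]$ and let $I$ be a subinterval of $I_\eta=(E-\eta,E+\eta)$. The trace norm of $\chi_x\one_I(H)\chi_0$ has a non-random bound. Hence for small $\eta$
\[
\EE\|\chi_x\one_I(H)\chi_0\|_3^3\le C\,\EE\|\chi_x\one_I(H)\chi_0\|\le C\min\big(e^{-\mu|x|},\ \EE\|\one_{I_\eta}(H)\chi_0\|\big).
\]
The last expectation tends to zero with $\eta$, since $E$ is not an eigenvalue. So $\tn{\one_I(H)}\to0$ uniformly in $I$. Lemma 6.1 with $P'=0$ gives $\Ind\one_I(H)=0$ for small $\eta$. By compactness, $[E_1,E_2]$ is a finite disjoint union of such intervals $I$, and the index is additive. \qed

In both applications, $P=\one_{(E_1,E_2)}(H)$ with $E_1,E_2\notin\NN_0$. By Lemma 3.1 the endpoints are almost surely not eigenvalues. Therefore
\begin{equation}\label{riesz}
P=-\frac1{2\pi i}\oint G^\lambda\,d\lambda,
\end{equation}
where the contour crosses the real axis vertically at $E_1$ and $E_2$, and the integral is a strong principal value. A difference $A$ of two projections has norm at most one, so $\|\chi_xA\chi_0\|_3^3\le\|\chi_xA\chi_0\|_1$. It will thus be enough to estimate trace norms.

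\head{Proof of Theorem 2.1(e):} Take $E_{1,2}=m\mp\frac12$ and the circle $|\lambda-m|=\frac12$. On this circle $[K^\lambda_\circ]_{1/2,1}$ is bounded. For small $a$, Lemma 4.1 with $V=u$ gives $\EE|Y^\lambda(n,n')|^{1/2}\le Ca^{1/2}e^{-|n-n'|}$. Since $\|Y^\lambda\|\le C/|\im\lambda|$,
\[
\EE|Y^\lambda(n,n')|\le Ca^{1/2}|\im\lambda|^{-1/2}e^{-|n-n'|}.
\]
This is integrable over the circle. By (\ref{krein}) and (\ref{riesz}), $\EE\|\chi_x(P-P_m)\chi_0\|_1\le Ca^{1/2}e^{-|x|}$. For small $a$, Lemma 6.1 gives $\Ind P=\pm1$. As $\alpha\le1$, the level $m$ is not an eigenvalue, by part (a). Lemma 6.2 now shows that $[E_1,E_2]$ contains a critical energy. \qed

For the second half of (d) we compare $H$ with the Harper operator $\mathsf h$ on $\ell^2$. Its entries are $e^{-2i\kappa n\wedge n'}$ for $|n-n'|=1$, and zero otherwise. It depends only on $\alpha$ modulo $2$, and $\|\mathsf h\|\le4$. We need two known facts.
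\begin{itemize}
\item If $2\alpha\notin\ZZ$, the spectrum of $\mathsf h$ is disconnected. See \cite{CEY} for rational $\alpha$ and \cite{AJ} for irrational $\alpha$.
\item If $\Pi$ is the spectral projection below a gap, then $\Pi(0,0)\in\ZZ\pm\alpha\Ind\Pi$, where the index is defined with the lattice function $\Theta(n)$. This is the gap labelling relation \cite{TKNN,Be}, combined with the index formula of \cite{BES}.
\end{itemize}
For a gap inside the spectrum we have $0<\Pi(0,0)<1$, and hence $\Ind\Pi\ne0$. Corollary 2.2 uses only $\theta=\frac13$, where there are three separated bands with indices $\pm(1,-2,1)$.

\head{Proof of the second half of Theorem 2.1(d):} Let $\alpha\in\theta+\NN$, so that only two operators $\mathsf h$ occur. Fix an interior gap and its projection $\Pi$. Let $\mathcal C$ be the rectangle with horizontal sides $\im\zeta=\pm1$ which crosses the real axis at $-5$ and in the gap. By the Combes--Thomas estimate there is $\mu\in(0,1]$ such that $[(\zeta-\mathsf h)^{-1}]_{1/2,\mu}$ is bounded on $\mathcal C$. Put
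\[
t=g_{\lambda_N}(2\kappa),\qquad\beta=\psi'(-\lambda_N),\qquad\lambda=\lambda_N-t\zeta/\beta .
\]
By (\ref{asy}), $t$ is real and $|t|/t_N$ has a positive limit as $\kappa\to\infty$. Let $E_1<E_2$ be the real points of the image of $\mathcal C$. They lie in $(N-1,N)$ for large $\kappa$. Below, constants do not depend on $\kappa$ or $a$, and $o(1)$ refers to $\kappa\to\infty$, uniformly on $\mathcal C$.

We have $\psi(-\lambda)=t\zeta+O(t^2)$. By (\ref{asy}), $g_\lambda(2\kappa)=t(1+o(1))$, and the entries of $K^\lambda$ with $|n-n'|^2\ge2$ are negligible in comparison. Thus $[t^{-1}K^\lambda-(\zeta-\mathsf h)]_{1/2,\mu}=o(1)$, and the Neumann series gives
\begin{equation}\label{harper}
[\,tQ^\lambda-(\zeta-\mathsf h)^{-1}]_{1/2,\mu}=o(1).
\end{equation}

Define an isometry $J:\ell^2\to L^2(\CC)$ by
\[
J\delta_n=\chi_n\gamma_{\lambda_N}\delta_n/\|\chi_n\gamma_{\lambda_N}\delta_n\|.
\]
It intertwines the $U_n$, and $\Theta J=J\Theta$. So $P'=J\Pi J^*$ has index $\Ind\Pi\ne0$, and $\tn{P'}\le C$. The spectral expansion of $G_0^\lambda$ gives $\|\gamma_{\lambda_N}\delta_0\|^2=\beta$ and $\|(\gamma_\lambda-\gamma_{\lambda_N})\delta_0\|=O(t)$. For $x\ne0$, (\ref{asy}) gives $\|\chi_x\gamma_\lambda\delta_0\|\le C(\kappa|x|)^Ce^{-\kappa|x|^2/4}$. Hence
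\begin{equation}\label{J}
\sum_xe^{|x|}\,\|\chi_x(\beta^{-1/2}\gamma_\lambda-J)\delta_0\|=o(1).
\end{equation}
In particular $\gamma_\lambda^*\gamma_\lambda\ge\beta/2$ for large $\kappa$, and (\ref{imK}) gives $\|tY^\lambda\|\le2/|\im\zeta|$.

The density of $tv_n$ is at most $2\pi D/(a|t|)$. If $a|t|$ is large, Lemma 4.1 applies with $X=tQ^\lambda$, $V=tv$ and $s=\frac12$. By (\ref{swap}) and (\ref{harper}),
\[
\EE|t(Y^\lambda-Q^\lambda)(n,n')|^{1/2}\le C(a|t|)^{-1/2}e^{-\mu|n-n'|}.
\]
Together with the norm bound on $tY^\lambda$, this gives
\begin{equation}\label{rand}
\EE|t(Y^\lambda-Q^\lambda)(n,n')|\le C(a|t|)^{-1/2}|\im\zeta|^{-1/2}e^{-\mu|n-n'|}.
\end{equation}

Since $G_0^\lambda$ is analytic inside the contour, (\ref{krein}) and (\ref{riesz}) give
\[
P-P'=\frac1{2\pi i}\oint_{\mathcal C}\Big(\beta^{-1}\gamma_\lambda\,tY^\lambda\gamma_{\bar\lambda}^*-J(\zeta-\mathsf h)^{-1}J^*\Big)d\zeta .
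\]
From (\ref{harper}), (\ref{J}) and (\ref{rand}) we conclude that
\[
\EE\|\chi_x(P-P')\chi_0\|_1\le\big(o(1)+C(a|t|)^{-1/2}\big)e^{-\mu|x|}.
\]
If $\kappa$ and $at_N$ are large, Lemma 6.1 gives $\Ind P\ne0$. By Lemmas 3.1 and 6.2, $[E_1,E_2]$ contains a critical energy. \qed

\section{Appendix. Uniform Bounds for the Green's Function}

Here $\lambda\in\RR\setminus\NN_0$, $\nu=4\lambda_++2$ and $w=1+1/\operatorname{dist}(\lambda,\NN_0)$. All constants are absolute. We use only the differential equation for $g_\lambda$ and its normalization. By (\ref{imK}),
\begin{equation}\label{L2}
\int_0^\infty g_\lambda(\rho)^2\,d\rho=\sum_{m\ge0}(m-\lambda)^{-2}\le Cw^2.
\end{equation}
By Kummer's equation, the real function $y=\rho^{1/2}g_\lambda$ satisfies
\[
y''+\Omega y=0,\qquad\Omega(\rho)=\frac{4\lambda+2-\rho}{4\rho}+\frac1{4\rho^2}.
\]
It tends to zero at infinity, by (\ref{asy}).

\head{Lemma 7.1} {\sl For $\rho\ge\nu+4$,
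\begin{equation}\label{out}
|g_\lambda(\rho)|\le Cw\exp\big(-(\rho-\nu)^{3/2}/(8\rho^{1/2})\big).
\end{equation}
If $\nu$ is large enough, then also
\begin{align}
|g_\lambda(\rho)|&\le Cw\big(\rho^{-1/2}+(\nu-\rho)^{-1/2}\big)&&(0<\rho<\nu),\label{in}\\
|g_\lambda(\rho)|&\le Cw\,\nu^{-1/6}&&(\rho\ge\nu/2).\label{turn}
\end{align}}

\noindent{\bf Proof:} On any half-line where $\Omega\le0$, the function $y^2$ is convex and tends to zero, so $|y|$ and $|g_\lambda|$ are non-increasing. For $\rho\ge\nu+1$ we have $-\Omega\ge(\rho-\nu)/(8\rho)$. Thus (\ref{L2}) gives $|g_\lambda|\le Cw$ on $[\nu+2,\infty)$.

Let $\rho\ge\nu+4$ and $\rho_1=(\rho+\nu)/2$. On $[\rho_1,\infty)$ we have $-\Omega\ge k^2$, where $k^2=(\rho-\nu)/(16\rho)$. The maximum principle gives $|y(\rho)|\le|y(\rho_1)|e^{-k(\rho-\rho_1)}$, and (\ref{out}) follows.

Now let $\nu$ be large. Then $\Omega$ is decreasing, and its only zero $\rho_0$ lies in $(\nu,\nu+1)$. Differentiation shows that, on $(0,\rho_0)$, $y^2+y'^2/\Omega$ is non-decreasing and $y'^2+\Omega y^2$ is non-increasing.

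On $[\nu/4,3\nu/4]$ we have $\frac1{12}\le\Omega\le1$. By (\ref{L2}), this interval contains a unit interval on which $\int y^2\le Cw^2$. There $|y''|\le|y|$, so $y^2+y'^2\le Cw^2$ at some point $\rho_*$ of it. The two monotonicity properties give
\[
y^2\le Cw^2\ \text{ on }(0,\rho_*],\qquad y'^2+\Omega y^2\le Cw^2\ \text{ on }[\rho_*,\rho_0].
\]
Since $\rho\,\Omega\ge(\nu-\rho)/4$, this proves (\ref{in}). It also proves (\ref{turn}) for $\rho\le\nu-\nu^{1/3}$.

At $\rho=\nu-\nu^{1/3}$ we have $|y|\le Cw\nu^{1/3}$. This bound extends up to $\rho_0$, because $|y'|\le Cw$, and beyond $\rho_0$ by monotonicity. Dividing by $\rho^{1/2}$ completes the proof of (\ref{turn}). \qed

\head{Proposition 7.2} {\sl Let $\kappa$ be large enough and $\lambda\le\kappa^2$. Put $s=1-1/\ln\kappa$, $r=(\nu/2\kappa)^{1/2}$, $R=1+r$ and $\sigma=\sqrt{\lambda_+}/\kappa+\kappa^{-1/7}$. Then
\[
\sum_{n\ne0}|g_\lambda(2\kappa|n|^2)|^se^{|n|/R}\le C\sigma w^s.
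\]}

\noindent{\bf Proof:} Write $\rho_n=2\kappa|n|^2$, so that $\rho_n-\nu=2\kappa(|n|^2-r^2)$. Note that $R^2\le C\kappa$. We split the sum into three parts.

(i) $|n|^2-r^2\ge\frac12$. Here $x=\rho_n-\nu\ge\kappa$ and $\rho_n\le x+5\kappa^2$, so $x^{3/2}\rho_n^{-1/2}\ge x/(4\sqrt\kappa)$. By (\ref{out}),
\[
|g_\lambda(\rho_n)|\le Cw\,e^{-\sqrt\kappa\,(|n|^2-r^2)/16}.
\]
There are at most $C\kappa$ points with $|n|\le2R$, and $|n|^2-r^2\ge|n|^2/2$ for the others. This part is therefore at most $Cw^s\kappa e^{-c\sqrt\kappa}\le C\sigma w^s$.

The other two parts are empty unless $\nu>\kappa$, so (\ref{in}) and (\ref{turn}) are available. In them we first estimate the sum of $|g_\lambda(\rho_n)|$.

(ii) $\big||n|^2-r^2\big|<\frac12$. Then $\rho_n\ge\nu/2$, and $|n|^2$ can take only one value, which is at most $C\kappa$. By the divisor bound there are at most $C\kappa^{1/50}$ such points. By (\ref{turn}) they contribute at most $Cw\kappa^{1/50-1/6}\le Cw\kappa^{-1/7}$.

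(iii) $r^2-|n|^2\ge\frac12$. Then $r\ge1$ and $\sum_{0<|n|\le r}|n|^{-1}\le Cr$. The number of points with $0\le r^2-|n|^2\le h$ is at most $C(h+r)$. Summing over dyadic $h$ between $\frac12$ and $2r^2$ gives $\sum(r^2-|n|^2)^{-1/2}\le Cr$. By (\ref{in}) these points contribute at most $Cwr\kappa^{-1/2}\le Cw\sqrt\nu/\kappa$.

Together, (ii) and (iii) contain at most $C\kappa$ points. On them $e^{|n|/R}\le e$ and $\sum|g_\lambda(\rho_n)|\le Cw\sigma$. By H\"older's inequality their contribution to the sum in the proposition is at most $C\kappa^{1-s}w^s\sigma^s$. Finally $\kappa^{1-s}=e$, and $\sigma^s\le e^{1/7}\sigma$ because $\sigma\ge\kappa^{-1/7}$. \qed

\end{document}
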